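\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\cH{\mathcal{H}}
\def\co{\operatorname{co}}

\title{A phase transition for Freiman homomorphisms on random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon and Gowers asked how the Freiman dimension of a random set $A\subset\Z_N$ falls as its density rises beyond a constant multiple of $N^{-2/3}$. We find the limiting curve and show that the structure of $A$ changes abruptly at density $c^*N^{-2/3}$, where $c^*=1.984\dots$. Below this density, $A$ is with high probability Freiman isomorphic to a set of integers. Above it, $A$ has a subset containing more than 97\% of its elements on which every Freiman homomorphism is affine. These results hold for homomorphisms of every order, and come from a transference principle for symmetric systems of linear equations.
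\end{abstract}

\section{Introduction}

A map $\phi$ from a subset $A$ of an Abelian group $G$ to an Abelian group $H$ is a \emph{Freiman homomorphism} if $x+y=z+w$ implies $\phi(x)+\phi(y)=\phi(z)+\phi(w)$. It is a \emph{Freiman isomorphism} onto its image if it has an inverse with the same property. The obvious homomorphisms are the \emph{affine} maps, the restrictions of maps $x\mapsto\gamma(x)+h$ with $\gamma:G\to H$ a group homomorphism. The \emph{Freiman dimension} of $A$ is the dimension of its space of real-valued Freiman homomorphisms, minus 1. We call $W\subset A$ \emph{rigid} in $A$ if every Freiman homomorphism from $A$ to any Abelian group is affine on $W$. There are two extremes for a subset of $\Z_N$. It may be Freiman isomorphic to a set of integers (see \cite{GR}), in which case no two of its elements form a rigid set, or the whole set may be rigid.

We shall study how a random set passes from the first extreme towards the second. Fiz Pontiveros \cite{FP} showed that at density $N^{-1/2+\epsilon}$ all Freiman homomorphisms to $\Z_N$ are affine with high probability. Conlon and Gowers \cite{CG} proved that the whole set is rigid already at density $C(\log N)^{1/3}N^{-2/3}$, which is the right order of magnitude. The logarithm is needed only to deal with elements that lie in no additive quadruple, and they remarked that at density $cN^{-2/3}$, with $c$ large, their methods would show that each Freiman homomorphism is affine on most of the set. They asked how the Freiman dimension decreases between these two densities. Lou, Wang, Wu and Yan \cite{LWWY} recently determined the dimension for $c\leq 1/32$.

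Our main result determines it for all constants $c$ and reveals a phase transition. Let $\lambda=3.593\dots$ be the positive root of $\lambda(e^\lambda-1)=4(e^\lambda-1-\lambda)$, and let $c^*=(2\lambda)^{1/3}/(1-e^{-\lambda})=1.984\dots$.

\begin{theorem}\label{thm:cyclic}
Fix $c>0$ and let $A$ contain each element of $\Z_N$ independently with probability $cN^{-2/3}$. Then the following hold with high probability.
\begin{enumerate}
\item[(i)] If $c<c^*$, then $A$ is Freiman isomorphic to a set of integers, and its Freiman dimension is $(1-c^3/8+o(1))|A|$.
\item[(ii)] If $c>c^*$, then the largest rigid subset of $A$ has size $(\alpha+o(1))|A|$, where $\alpha>0.972$ is the largest root of $\alpha=1-e^{-c^3\alpha^3/2}$. The Freiman dimension of $A$ is
\[\Bigl(1-\alpha-\frac{c^3}{8}(1-4\alpha^3+3\alpha^4)+o(1)\Bigr)|A|.\]
\end{enumerate}
\end{theorem}

Thus the largest rigid subset jumps from a single point to more than 97\% of $A$. The limiting dimension is continuous, so the value $c=c^*$ is covered by either formula, but its derivative is not.

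At the transition there are $0.9767\dots$ additive quadruples for each element of $A$. This is the satisfiability threshold for independent random linear equations in four variables (see \cite{DM,PS,ACGM}), and the limiting dimension is also that of an independent system \cite{CEGHR}. However, those results do not apply here, because the quadruples of $A$ are far from independent. They are all determined by the positions of the points of $A$, and however many of them there are, they are all respected by the inclusion of $A$ in $\Z_N$. A further difficulty is that both halves of the theorem are statements about a lattice, and so involve all characteristics at once.

To state the result in general we need some notation. Let $k\geq3$ and $\ell=k-1$. Define
\begin{equation}\label{eq:dstar}
d_k^*=\lambda(1-e^{-\lambda})^{-\ell},\quad\text{where $\lambda>0$ and }\ \frac{\lambda(e^\lambda-1)}{e^\lambda-1-\lambda}=k.
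\end{equation}
The fraction is the mean of a Poisson variable conditioned to be at least 2, so it increases from 2 to $\infty$ and $\lambda$ is unique. Let $\alpha_d$ be the largest root of $\alpha=1-e^{-d\alpha^\ell}$. Let $\beta_d=0$ if $d<d_k^*$ and $\beta_d=\alpha_d$ if $d>d_k^*$, and put
\[\Phi_d(\alpha)=e^{-d\alpha^\ell}-\frac dk\bigl(1-k\alpha^\ell+\ell\alpha^k\bigr).\]
If $k\geq4$, then $\lambda>3.58$, so $\alpha_d\geq1-e^{-\lambda}>0.972$ whenever $d>d^*_k$. A \emph{$p$-random} set is one that contains each element independently with probability $p$. Freiman homomorphisms \emph{of order $s$} are those that preserve all equalities between two sums of $s$ elements.

\begin{theorem}\label{thm:freiman}
Fix $s\geq2$ and $d>0$, and let $k=2s$. Let $G$ be an Abelian group of order $n$ with at most $n^{o(1)}$ elements of order $q$ for each prime $q\leq k$. Let $U\subset G$ be $p$-random, where $(pn)^\ell/(s!(s-1)!\,n)\to d\neq d_k^*$. Then the following hold with high probability, all Freiman homomorphisms being of order $s$.
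\begin{enumerate}
\item[(i)] For any given field $\F$, which may depend on $n$, the space of Freiman homomorphisms from $U$ to $\F$ has dimension $(\Phi_d(\beta_d)+o(1))|U|$.
\item[(ii)] If $d<d_k^*$, then $U$ is Freiman isomorphic to a set of integers.
\item[(iii)] If $d>d_k^*$, then the largest rigid subset of $U$ has size $(\alpha_d+o(1))|U|$. Moreover, given $\delta=o(1)$, every map from $U$ to any Abelian group that violates at most $\delta|U|$ of the defining equalities agrees with an affine map on at least $(\alpha_d-o(1))|U|$ points.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:cyclic} is the case $s=2$, $G=\Z_N$, $d=c^3/2$. Much of the proof has nothing to do with groups. By a \emph{system} we mean a $k$-uniform hypergraph $\cH$ on a set $V$ of size $n$, together with an equation $\sum_{y\in e}\pm\phi(y)=0$ for each edge $e$. A \emph{solution} on $U\subset V$ is a function on $U$ that satisfies the equations of all edges inside $U$. The system is \emph{symmetric} if the permutations of $V$ that preserve the set of equations act transitively. Each vertex then lies in the same number $D$ of edges. Let $\Delta_i$ be the largest number of edges containing $i$ given vertices. The system is \emph{balanced} if, for some fixed $\kappa>0$,
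\[\Delta_i\leq n^{-\kappa}D^{(k-i)/\ell}\qquad(2\leq i\leq\ell).\]
In the next two theorems, $\cH$ is symmetric and balanced, and $U\subset V$ is $p$-random with $p^\ell D\to d>0$.

\begin{theorem}\label{thm:rank}
Suppose that $d\neq d_k^*$, and let $\F$ be a field, which may depend on $n$. With high probability, the space of $\F$-valued solutions on $U$ has dimension $(\Phi_d(\beta_d)+o(1))|U|$, and every $W\subset U$ to which this space has a restriction of dimension at most $|U|^{1/2}$ has size at most $(\beta_d+o(1))|U|$.
\end{theorem}

The second theorem says that above the threshold every approximate solution on $U$ has a dense model, whatever group it takes values in.

\begin{theorem}\label{thm:transfer}
Suppose that $d>d_k^*$, fix $\epsilon>0$ and let $\delta=o(1)$. With high probability there is a set $Z\subset V$ of size at least $(\alpha_d-\epsilon)n$ with the following property. For every Abelian group $H$ and every $\phi:U\to H$ that violates at most $\delta|U|$ equations, there is a function $\psi:Z\to H$ such that
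\begin{enumerate}
\item[(i)] $\psi$ violates at most $\epsilon nD$ equations;
\item[(ii)] for at least $(\alpha_d-\epsilon)|U|$ elements $y\in U$, there are at least $(\alpha_d^\ell-\epsilon)D$ edges $e\ni y$ with $e\setminus\{y\}\subset Z$ whose equations hold when we use $\phi$ at $y$ and $\psi$ elsewhere.
\end{enumerate}
\end{theorem}

The proof has three stages. First, we work over a field, set a few random variables to zero, and consider the variables that are then forced to vanish. This device, known as pinning, comes from \cite{Mo,ACGM,CEGHR}. The main new point is that symmetry and the concentration of rank make the forced set quasirandom, which substitutes for independence of the equations. Its density therefore satisfies a fixed-point equation, and we locate the jump by a Maxwell construction, as in \cite{MMU}. Secondly, we pass from fields to the integers, using Hadamard's inequality to control large primes (compare \cite{HKP}), and prove Theorem \ref{thm:transfer} by a fingerprint argument in the spirit of \cite{BMS,ST}. Finally, we turn the approximate statements into exact ones about Freiman homomorphisms. Over $\R$, ranks of sparse matrices can also be computed from local limits \cite{BLS,LP}, but those methods are confined to characteristic zero.

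\section{Some probabilistic preliminaries}

Until Section \ref{sec:affine}, $\cH$ is a symmetric balanced system. Put $p_0=D^{-1/\ell}$ and $m=p_0n$. Then
\begin{equation}\label{eq:codeg}
\Delta_i\leq Dp_0^{i-1}\quad(1\leq i\leq k),\qquad\Delta_i\leq n^{-\kappa}Dp_0^{i-1}\quad(2\leq i\leq\ell).
\end{equation}
Since $\Delta_\ell\geq1$ and $\Delta_2\geq D/n$, we have $p_0\leq n^{-\kappa}$ and $m\geq n^\kappa$. An \emph{arm at $z$} is a set $e\setminus\{z\}$, where $e$ is an edge containing $z$. We write $R(z)$ for the number of arms at $z$ that lie inside $U$.

\begin{lemma}\label{lem:moments}
If $U$ is $p$-random with $p=O(p_0)$, then $\E R(z)^j=O_j(1)$ for every $j$, and the probability that $U$ contains two distinct intersecting arms at $z$ is $o(1)$.
\end{lemma}

\begin{proof}
Choose $j$ arms one at a time. There are $O_j(\Delta_{i+1})$ arms that meet the union of the earlier ones in exactly $i$ points, and each needs $\ell-i$ new points of $U$. By \eqref{eq:codeg}, $\Delta_{i+1}p^{\ell-i}$ is $O(1)$ for $0\leq i\leq\ell$ and $o(1)$ for $0<i<\ell$.
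\end{proof}

Consider a bounded number of independent random sets, each $p$-random for some $p=O(p_0)$. Call a function $f$ of these sets \emph{stable} if $|f|\leq n$ and the following holds for all $L\geq1$. If two outcomes differ at $r$ vertices, and in each of them the union of the sets induces a hypergraph of maximum degree at most $L$, then the two values of $f$ differ by $O(rL)$.

\begin{lemma}\label{lem:conc}
Fix $\gamma>0$ and a family of at most $\exp(mn^{-\gamma})$ stable functions with the same implied constant. With high probability they are all within $m/\log^3n$ of their means.
\end{lemma}

\begin{proof}
Let $L=n^{\min(\gamma,\kappa)/10}$. By Lemma \ref{lem:moments}, the maximum degree exceeds $L$ with probability $O(n^{-2})$. On the remaining outcomes each $f$ is $O(L)$-Lipschitz in the Hamming metric, so it agrees there with a function $\tilde f$ that is $O(L)$-Lipschitz everywhere and bounded by $n$. Then $\E\tilde f=\E f+o(1)$. The Doob martingale of $\tilde f$ has increments $O(L)$ and total conditional variance $O(L^2m)$. By Freedman's inequality \cite{Fr}, a deviation of $m/(2\log^3n)$ has probability at most $2\exp(-\Omega(m/(L^2\log^6n)))$. Now take a union bound.
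\end{proof}

Fix $j\geq1$ and let $h=j\ell$. To form a \emph{random $j$-star}, choose a centre $z\in V$ uniformly, choose $j$ arms at $z$ uniformly and independently, order each arm at random, and list their elements as $y_1,\dots,y_h$. Write $S=\{y_1,\dots,y_h\}$ and call the star \emph{proper} if $|S|=h$. The $y_i$ play symmetric roles and each is uniform on $V$. By \eqref{eq:codeg}, the star is proper with probability $1-o(1)$. The next lemma says that the stars through a given point can be sampled from a set much sparser than $U$.

\begin{lemma}\label{lem:sample}
Fix $y\in V$ and a set $\mathcal B$ of proper $j$-stars. Let $Q$ be $\pi$-random, where $p_0n^{-\kappa/2h}\leq\pi\leq p_0$, and let
\[Y=\pi^{1-h}\,\P[\text{the star is in $\mathcal B$ and }y_2,\dots,y_h\in Q\mid y_1=y],\]
where the probability is over the star only. Then $\E Y=\P[\mathcal B\mid y_1=y]$ and $\operatorname{var}Y=O(n^{-\kappa/2})$.
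\end{lemma}

\begin{proof}
The formula for the mean is clear. Let $\mu(I)$ be the probability, given that $y_1=y$, that the star is proper and $I\subset\{y_2,\dots,y_h\}$. We claim that $\mu(I)=O(n^{-\kappa}p_0^{|I|})$ for nonempty $I$.

Fix one of the $O(1)$ ways to split $I$ into parts $I_1,\dots,I_j$ belonging to the $j$ arms, noting that $|I_1|<\ell$. The first edge is a uniform edge through $y$, and the others are independent uniform edges through the centre. So the $i$th arm contains $I_i$ with conditional probability at most $\Delta_{|I_i|+1}/D\leq p_0^{|I_i|}$, and we gain a factor $n^{-\kappa}$ if $0<|I_i|<\ell$. This proves the claim unless some $I_i$ is a complete arm. In that case there are at most $\Delta_\ell\leq n^{-\kappa}/p_0$ possible centres. The probability that a given one is the centre and that the first arm contains $I_1$ is at most $\Delta_{|I_1|+2}/D\leq p_0^{|I_1|+1}$, so the claim again follows.

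Summing over the possible intersections $I$ of two stars, we get
\[\operatorname{var}Y\leq2^h\max_{0<|I|<h}\mu(I)\pi^{-|I|}=O\bigl(n^{-\kappa}(p_0/\pi)^h\bigr)=O(n^{-\kappa/2}).\qedhere\]
\end{proof}

\section{The set of forced variables is quasirandom}\label{sec:forced}

Fix a field $\F$ for each $n$. For $A,P\subset V$, let $K(A,P)$ be the space of $\F$-valued solutions on $A\cup P$ that vanish on $P$. Let $F(A,P)$ be the set of all $z\in V$ such that every member of $K(A\cup\{z\},P\setminus\{z\})$ vanishes at $z$. We call such a $z$ \emph{forced}. The following facts are immediate.
\begin{itemize}
\item $F(A,P)$ increases with $A$ and with $P$, and $F(A\cup B,P)\subset F(A,P\cup B)$.
\item Whether $z$ is forced does not depend on whether $z\in A$ or $z\in P$.
\item Every member of $K(A,P)$ vanishes on $A\cap F(A,P)$.
\end{itemize}
Also, $\dim K(A,P)$ is a stable function of $A$ and $P$. Indeed, we may regard $K(A,P)$ as a subspace of $\F^V$ by extending functions by zero, and then changing $r$ vertices changes $O(rL)$ of its defining equations.

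We choose $P$ so that enlarging it makes little difference. Let $\pi=p_0/\log^2n$ and let $Q_1,Q_2,\dots$ be independent $\pi$-random sets. For an independent $\min(\tau p_0,1)$-random set $U$, put
\[a_i(\tau)=\P[z\in F(U,Q_1\cup\dots\cup Q_i)].\]
By symmetry this does not depend on $z$, and it is nondecreasing in $i$ and $\tau$. Hence, for some $1\leq i\leq\log n$, we have $\int_0^\infty e^{-\tau}(a_{i+1}(\tau)-a_i(\tau))\,d\tau=o(1)$. Fix such an $i$, and let $P=Q_1\cup\dots\cup Q_i$ and $Q=Q_{i+1}$. Note that $\E|P|=o(m)$.

By Helly's theorem, every sequence of values of $n$ has a subsequence along which $a_i$ and $a_{i+1}$ converge pointwise to monotone functions. The two limits agree almost everywhere. We work along such a subsequence and call the first limit $a(\tau)$. For the rest of this section, $\tau>0$ is a continuity point of $a$ and $U$ is $p$-random with $p=(\tau+o(1))p_0$. We write $d=\tau^\ell$, $a=a(\tau)$, $F=F(U,P)$ and $F^+=F(U,P\cup Q)$. By monotonicity,
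\begin{equation}\label{eq:stable}
\P[z\in F]\to a\qquad\text{and}\qquad\P[z\in F^+\setminus F]\to0.
\end{equation}

\begin{lemma}\label{lem:plant}
For a random $j$-star independent of $U$ and $P$, with high probability $S\cap F(U,P\cup S)=S\cap F$.
\end{lemma}

\begin{proof}
It is enough to consider $y_1$. Given $U$, $P$ and $y_1=y$, let $\mathcal B$ be the set of proper stars for which $y\in F(U,P\cup\{y_2,\dots,y_h\})$, and let $b$ be its conditional probability. Fix $\eta>0$. If $b\geq\eta$, then Lemma \ref{lem:sample} and Chebyshev's inequality show that with probability $1-o(1)$ the set $Q$ contains $y_2,\dots,y_h$ for some star in $\mathcal B$, which implies that $y\in F^+$. By \eqref{eq:stable}, therefore, the probability that $y_1\notin F$ and $b\geq\eta$ is $o(1)$. It follows that $\P[y_1\in F(U,P\cup S)\setminus F]\leq\eta+o(1)$.
\end{proof}

The symmetry of $\cH$ gives $F$ the right density on average in any given set. To show that this is also true of a typical outcome, we express the density as a rank.

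\begin{lemma}\label{lem:equi}
Fix $\gamma>0$ and a family of at most $\exp(mn^{-\gamma})$ functions $w:V\to[0,1]$. With high probability, $n^{-1}\sum_zw(z)(1_F(z)-a)=o(1)$ uniformly over the family.
\end{lemma}

\begin{proof}
Each $w$ is a convex combination of at most $n+1$ characteristic functions. So, after decreasing $\gamma$, we may assume that each $w$ is the characteristic function of a set $W$. Let
\[\rho_W=\dim K(U\cup Q,P)-\dim K(U\cup Q,P\cup(Q\cap W))\]
be the dimension of the restriction of $K(U\cup Q,P)$ to $Q\cap W$. All members of $K(U\cup Q,P)$ vanish on $Q\cap F$. On the other hand, if $y\in Q\setminus(F^+\cup P)$, then some member is 1 at $y$ and 0 on the rest of $Q$. Therefore,
\[0\leq|(Q\cap W)\setminus F|-\rho_W\leq|Q\cap(F^+\setminus F)|+|Q\cap P|.\]
The right-hand side does not depend on $W$, and has mean $o(\pi n)$ by \eqref{eq:stable}. Consequently $\E\rho_W=(1-a)\pi|W|+o(\pi n)$. By Lemma \ref{lem:conc}, with high probability
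\[|(Q\cap W)\setminus F|=(1-a)\pi|W|+o(\pi n)\]
for all $W$ in the family. But $Q$ is independent of $F$, so Chernoff's bound shows that with high probability the left-hand side is $\pi|W\setminus F|+o(\pi n)$ for all these $W$.
\end{proof}

We now deduce a counting lemma, using random restrictions to build a small net, as in \cite{CG10,CG}.

\begin{lemma}\label{lem:count}
For a random $j$-star, $\P[S\subset F]\to a^{j\ell}$. Moreover, with high probability, $|F|=(a+o(1))n$ and $|U\cap F|=(a+o(1))|U|$.
\end{lemma}

\begin{proof}
For $I\subset\{2,\dots,h\}$ and $B\subset V$, let $w_B(y)$ be the probability, given that $y_1=y$, that the star is proper and $y_i\in B$ for all $i\in I$. Replacing the factors of $\prod_i1_F(y_i)$ by $a$ one at a time, we see that it is enough to show, for each $I$, that $n^{-1}\sum_yw_F(y)(1_F(y)-a)\to0$ in probability.

Let $\pi'=p_0n^{-\kappa/2h}$ and apply Lemma \ref{lem:sample}, for every $y$, with a single $\pi'$-random set $Q'$. We find that for each $B$ there is a choice of $Q'$, of size at most $2\pi'n$, for which the function $y\mapsto\min(Y,1)$ differs from $w_B$ by $o(1)$ on average. This function is determined by $Q'$ and $B\cap Q'$, so there are at most $(2n+1)^{2\pi'n}\leq\exp(mn^{-\kappa/3h})$ possibilities for it. Applying Lemma \ref{lem:equi} to this family proves the first statement.

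Lemma \ref{lem:equi} also gives $|F|=(a+o(1))n$. Clearly $\E|U\cap F|=(a+o(1))pn$. For distinct $y$ and $y'$,
\[\P[y,y'\in U\cap F]\leq p^2\,\P[y\in F(U,P\cup\{y'\}),\ y'\in F(U,P\cup\{y\})].\]
Since $Q$ is nonempty with high probability, \eqref{eq:stable} implies that $\P[y\in F(U,P\cup\{y'\})\setminus F]=o(1)$ for uniformly random $y$ and $y'$. Thus $\E|U\cap F|^2\leq(a^2+o(1))(pn)^2$, and Chebyshev's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:add}
Let $z\in V$ be uniformly random, let $R=R(z)$, and let $R'$ be the number of arms at $z$ inside $U\cap F$. Then $\E R\to d$, and $R'$ converges, with all its moments, to a Poisson variable of mean $da^\ell$. With high probability, $z\in F$ if and only if $R'>0$, and
\[\dim K(U\cup\{z\},P)-\dim K(U\setminus\{z\},P)=1_{R'=0}-(R-R').\]
\end{lemma}

\begin{proof}
The expected number of $j$-tuples of disjoint arms at $z$ inside $U$ with a given property is $d^j+o(1)$ times the probability that a random $j$-star is proper and has that property when $U$ is replaced by $U\cup S$. Since $F\subset F(U\cup S,P)\subset F(U,P\cup S)$, Lemmas \ref{lem:plant} and \ref{lem:count} show that the expected number of such tuples inside $U\cap F$ tends to $(da^\ell)^j$. Tuples of distinct arms that are not disjoint contribute $o(1)$, by Lemma \ref{lem:moments} and the Cauchy--Schwarz inequality. This gives the factorial moments of $R'$.

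Lemma \ref{lem:plant} also shows that with high probability, for each $y\in S\setminus F$, some member of $K(U\cup S,P)$ is 1 at $y$ and 0 on the rest of $S$. Since $R$ is bounded in probability, the previous paragraph transfers this to the actual arms at $z$. Thus, with high probability, the arms at $z$ inside $U$ are disjoint, and members of $K(U,P)$ can take arbitrary values at those of their points that are not in $F$. Also, with high probability, $z\notin U\cup P$ and no arm at $z$ inside $U\cup P$ meets $P$.

When all this holds, adding $z$ adds one variable and $R$ equations. The $R'$ equations with arms inside $F$ all say that $\phi(z)=0$. The other $R-R'$ are linearly independent modulo this condition, and can be satisfied whatever the value of $\phi(z)$. Both remaining assertions follow.
\end{proof}

\section{The dimension of the solution space}

We now prove Theorem \ref{thm:rank}. By Lemma \ref{lem:add}, at every continuity point,
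\begin{equation}\label{eq:fixed}
a(\tau)=1-e^{-da(\tau)^\ell},\qquad\text{where }d=\tau^\ell.
\end{equation}
The derivative of $\E\dim K(U,P)$ with respect to $p$ is $n$ times the mean of the increment in Lemma \ref{lem:add}. The increments have bounded moments by Lemma \ref{lem:moments}. So, by dominated convergence, $m^{-1}\E\dim K(U,P)$ tends to
\begin{equation}\label{eq:nu}
\nu(\tau)=\int_0^\tau\Bigl(e^{-\sigma^\ell a(\sigma)^\ell}-\sigma^\ell(1-a(\sigma)^\ell)\Bigr)\,d\sigma.
\end{equation}

The positive roots of $\alpha=1-e^{-d\alpha^\ell}$ are parametrized by $\lambda>0$, with $\alpha=1-e^{-\lambda}$ and $d=\lambda(1-e^{-\lambda})^{-\ell}$. The derivative of the last expression has the sign of $e^\lambda-1-\ell\lambda$, so it first decreases and then increases. Hence there are at most two positive roots, of which the smaller is strictly decreasing in $d$ and the larger, $\alpha_d$, is increasing. Since $a$ is nondecreasing, it can equal the smaller root for at most one $\tau$. Therefore there is some $\tau_0\in(0,\infty]$ such that $a(\tau)=0$ for $\tau<\tau_0$ and $a(\tau)=\alpha_d>0$ for $\tau>\tau_0$.

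At any root $\alpha$ we have $\partial\Phi_d/\partial\alpha=0$ and $\partial\Phi_d/\partial d=-(1-\alpha^k)/k$. So along either of the branches $\alpha=0$ and $\alpha=\alpha_d$, the derivative of $\tau\Phi_d(\alpha)$ with respect to $\tau$ is
\[\Phi_d(\alpha)-\frac{\ell d}{k}(1-\alpha^k)=e^{-d\alpha^\ell}-d(1-\alpha^\ell),\]
which is the integrand in \eqref{eq:nu}. It follows that $\nu(\tau)=\tau\Phi_d(0)=\tau(1-d/k)$ for $\tau<\tau_0$. In particular, $\tau_0$ is finite. It also follows that $\nu(\tau)-\tau\Phi_d(\alpha_d)$ is constant for $\tau>\tau_0$. But $\dim K(U,P)\leq|U\setminus F|$, so $0\leq\nu(\tau)\leq\tau(1-\alpha_d)$. Both $\tau(1-\alpha_d)$ and $\tau\Phi_d(\alpha_d)$ tend to 0 as $\tau\to\infty$, so the constant is 0.

Since $\nu$ is continuous, $\Phi_d(\alpha_d)=\Phi_d(0)$ at $d=\tau_0^\ell$. In terms of $\lambda$, this says that $\lambda-\alpha=\ell\lambda\alpha/k$, which rearranges to the equation in \eqref{eq:dstar}. Therefore $\tau_0^\ell=d_k^*$. We have shown that $a(\tau)=\beta_d$ and $\nu(\tau)=\tau\Phi_d(\beta_d)$ for all $d\neq d_k^*$. These limits do not depend on the subsequence, so they, and the lemmas of Section \ref{sec:forced}, hold along the whole sequence.

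The difference between $\dim K(U,P)$ and $\dim K(U,\emptyset)$ is at most $|P|$ plus the number of edges inside $U\cup P$ that meet $P$, and this has mean $o(m)$. Together with Lemma \ref{lem:conc}, this proves the first assertion of the theorem.

For the second, choose the density of $U$ so that $U^*=U\cup P$ has the density in the theorem. Let $W\subset U^*$, chosen as a function of $U^*$, be a largest set to which the solutions on $U^*$ have a restriction of dimension at most $r=|U^*|^{1/2}$. For each $y\in U^*\setminus F$, some solution on $U^*$ is 1 at $y$ and 0 on $P\setminus\{y\}$. Hence $|(W\cap P)\setminus F|\leq r$. Given $U^*$, the set $P$ is a $\theta$-random subset of it with $\theta=\Omega(\log^{-2}n)$, and the events $y\in P$ and $y\in F$ are independent. So $\E|W\setminus F|\leq\E r/\theta=o(m)$. Finally, $|W\cap F|\leq|U\cap F|+|P|$, which is $(\beta_d+o(1))|U^*|$ with high probability by Lemma \ref{lem:count}. This completes the proof of Theorem \ref{thm:rank}.

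\section{Above the threshold, solutions have dense models}

We begin with two facts about lattices. Subgroups of an Abelian group with $g$ generators also have at most $g$ generators, and we shall use this without comment.

\begin{lemma}\label{lem:lattice}
Let $B\geq1$ and let $L\subset\Z^r$ be generated by vectors of Euclidean norm at most $B$.
\begin{enumerate}
\item[(i)] The torsion subgroup of $\Z^r/L$ has order at most $B^r$.
\item[(ii)] Let $\mathcal S$ be a set of vectors of norm at most $B$ that generates a subgroup $M$ of $\Z^r/L$, and suppose that $M$ can be generated by $g$ elements. Then, for every $\omega\geq2$, it is generated by at most $\omega g+r\log B/\log\omega$ members of $\mathcal S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis of $L\otimes\Q$ from among the generators. The lattice it generates has index at most $B^r$ in $\Z^r\cap(L\otimes\Q)$, by Hadamard's inequality. This proves (i).

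For (ii), choose at most $g$ members of $\mathcal S$ that generate a subgroup of finite index in $M$. The quotient $T$ has order at most $B^r$, by (i). For each prime $q$, choose members of $\mathcal S$ that form a basis of $T/qT$. Together, these generate $T$. Each prime $q\leq\omega$ uses at most $g$ members, and the larger primes use at most $\log|T|/\log\omega$ in total.
\end{proof}

Let $L(U)\subset\Z^U$ be the lattice generated by the coefficient vectors of the equations inside $U$.

\begin{lemma}\label{lem:torsion}
If $p^\ell D\to d\neq d_k^*$, then with high probability the torsion subgroup $T$ of $\Z^U/L(U)$ is generated by $o(m)$ elements.
\end{lemma}

\begin{proof}
The number of generators needed is $\max_q\dim T/qT$. Now $\dim T/qT$ is the dimension of the solution space over $\F_q$ minus its dimension over $\Q$. By Theorem \ref{thm:rank}, this is $o(m)$ for each fixed $q$. For $q>\omega$ it is $O(m/\log\omega)$, by Lemma \ref{lem:lattice}(i).
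\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
We build $Z$ and $\psi$ from most of $U$, and use the remainder to test them. Choose $d'\in(d_k^*,d)$ so close to $d$ that $\alpha=\alpha_{d'}$ satisfies $(d'/d)^{1/\ell}\alpha>\alpha_d-\epsilon/2$ and $\alpha^\ell>\alpha_d^\ell-\epsilon/2$. Write $U=U'\cup P\cup U_1$, where the three sets are independent, $U'$ is $(d')^{1/\ell}p_0$-random, $P$ is as in Section \ref{sec:forced} for the field $\Q$, and $U_1$ is $p_1$-random with $p_1=\Theta(p_0)$. Put $U_0=U'\cup P$, $F=F(U',P)$ and $C=U'\cap F$. Let $Z$ be the set of vertices that have an arm inside $C$.

By Lemmas \ref{lem:count} and \ref{lem:add}, with high probability $|C|=(\alpha+o(1))|U'|$, $|Z\triangle F|=o(n)$ and $|Z|=(\alpha+o(1))n$. Let $b(y)$ be the proportion of the arms at $y$ that lie inside $Z$. Lemma \ref{lem:count}, with $j=1$ and $j=2$, shows that $b(y)\to\alpha^\ell$ in probability for uniformly random $y$. Conditioning on $y\in U'$ can only increase $b(y)$. So with high probability
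\begin{equation}\label{eq:b}
b(y)\geq\alpha^\ell-o(1)\quad\text{for all but $o(m)$ elements $y\in C$.}
\end{equation}

Let $M$ be the subgroup of $\Z^{U_0}/L(U_0)$ generated by the standard basis vectors indexed by $C$. A rational solution on $U_0$ that vanishes on $P$ also vanishes on $C$, so $M$ has rank at most $|P|$. By Lemma \ref{lem:torsion}, with high probability $M$ is generated by $o(m)$ elements.

Let $\Sigma=\sum_{z\in U}(1+R(z))^2$, which has mean $O(m)$ by Lemma \ref{lem:moments}. For a large constant $B$, both $\Sigma$ and $\E[\Sigma\mid U',P]$ are at most $Bm$ with probability $1-O(1/B)$. Since $B$ is arbitrary, it is enough to prove the theorem on this event. Note that $U_0$ then has at most $Bm$ vertices and edges, and that any $o(m)$ vertices of $U$ meet $o(m)$ edges inside $U$, by the Cauchy--Schwarz inequality. From now on we fix $U'$ and $P$ with all the properties above.

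For each $z\in Z$, choose an edge $e_z\ni z$ with $e_z\setminus\{z\}\subset C$. Its equation expresses the value at $z$ as a signed sum of values on $C$. Given $\phi$, define $\psi(z)$ to be this signed sum of values of $\phi$. A \emph{test} is either
\begin{itemize}
\item an edge $e\subset Z$, whose \emph{footprint} is $e$; or
\item a pair $(e,y)$ with $y\in e\cap C$ and $e\setminus\{y\}\subset Z$, whose footprint is $e\setminus\{y\}$.
\end{itemize}
We say that $\phi$ \emph{passes} a test if the equation of $e$ holds when we use $\psi$ on the footprint and $\phi$ at the remaining point, if there is one. This is a condition $\sum_xv_x\phi(x)=0$, where the \emph{test vector} $v\in\Z^C$ has norm at most $k^2$ and does not depend on $\phi$. A test is \emph{run} if its footprint lies in $U_1$, in which case $e\subset U$. The \emph{weight} of a test is the probability that it is run.

Fix $\eta>0$. We shall show that with high probability, for every $\phi$ as in the theorem, the tests that $\phi$ fails have total weight less than $\eta m$. Then $\phi$ fails $O(\eta nD)$ tests of the first kind and $O(\eta mD)$ of the second. If $\eta$ is small enough, this gives (i), and with \eqref{eq:b} and Markov's inequality it gives (ii).

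Let $\xi$ tend to 0 sufficiently slowly. A \emph{fingerprint} consists of a set $\mathcal D$ of at most $\xi m$ edges inside $U_0$, a set $J$ of at most $\xi m$ vertices that contains the footprints of at most $\xi m$ tests, and a set $\mathcal J$ of some of these tests. Its \emph{lattice} is generated by the equations inside $U_0$ that are not in $\mathcal D$, together with the vectors of the tests in $\mathcal J$. Call a fingerprint \emph{bad} if the tests whose vectors are outside its lattice have total weight at least $\eta m$.

Fix a bad fingerprint, and let $X$ be the number of these tests that are run. The expected number of ordered pairs of tests that are both run and have intersecting footprints is at most $(k+1)^2Bm$. Janson's lower-tail inequality \cite[Theorem 2.14]{JLR} therefore gives $\P[X\leq\eta m/2]\leq e^{-\Omega(m)}$. By Harris's inequality,
\[\P[J\subset U_1\text{ and }X\leq\eta m/2]\leq p_1^{|J|}e^{-\Omega(m)}.\]
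The sum of $p_1^{|J|}$ over all fingerprints is at most
\[2^{\xi m}\sum_{i\leq\xi m}\binom{\lceil Bm\rceil}{i}\sum_{j\leq\xi m}\frac{(p_1n)^j}{j!}=e^{o(m)}.\]
So with high probability every bad fingerprint with $J\subset U_1$ has $X>\eta m/2$.

Suppose that this holds, and let $\phi$ be given. If a test is run and $\phi$ fails it, then $\phi$ violates either its edge $e$ or an edge $e_z\subset U$ with $z$ in its footprint. There are $o(m)$ such edges and $o(m)$ such vertices $z$, so $\phi$ fails only $o(m)$ of the tests that are run.

Let $\mathcal D$ be the set of edges inside $U_0$ that $\phi$ violates, and let $L'$ be the lattice generated by the other equations inside $U_0$. The image of $\Z^C$ in $\Z^{U_0}/L'$ is generated by $o(m)$ elements, because $M$ is and $|\mathcal D|=o(m)$. Let $L''$ be generated by $L'$ and the vectors of all tests that are run and passed. By Lemma \ref{lem:lattice}(ii), with $\omega$ tending to infinity slowly, $L''$ is generated by $L'$ and the vectors of a set $\mathcal J$ of $o(m)$ of these tests. The union $J\subset U_1$ of their footprints has size $o(m)$, so it contains $o(m)$ footprints. All these bounds are uniform in $\phi$, so $(\mathcal D,J,\mathcal J)$ is a fingerprint with lattice $L''$.

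For this fingerprint $X=o(m)$, so it is not bad. But $\phi$ annihilates $L''$, so every test that $\phi$ fails has its vector outside $L''$. These tests therefore have total weight less than $\eta m$, as required.
\end{proof}

\section{Above the threshold, Freiman homomorphisms are affine on most of the set}\label{sec:affine}

From now on $G$, $s$, $k$ and $U$ are as in Theorem \ref{thm:freiman}. A \emph{relation} is a nonzero vector $v\in\Z^G$ with $\sum_xv_x=0$, $\sum_x|v_x|\leq k$ and $\sum_xv_xx=0$, where we identify $v$ with $-v$. The Freiman homomorphisms of order $s$ on $U$ are precisely the maps that annihilate all relations supported in $U$. So if $L$ is the lattice generated by these relations, then they are precisely the maps that factor through the natural map $\iota:U\to\Z^U/L$ by a group homomorphism.

Call a relation \emph{regular} if its support has size $k$ and is not the support of any other relation. By our hypothesis on $G$, at most $n^{t-1+o(1)}$ relations have a support of size $t<k$. Two different relations on the same $k$ points determine the sum and the difference of two of the points in terms of the rest, so at most $n^{k-2+o(1)}$ irregular relations have a support of size $k$. The expected number of irregular relations in $U$ is therefore at most $n^{o(1)}$.

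The regular relations form a system $\cH$ on $G$, which is symmetric because it is invariant under translation. It has
\[D=(1+o(1))\frac{n^{k-2}}{s!(s-1)!}\qquad\text{and}\qquad\Delta_i=O(n^{\ell-i})\quad(i\leq\ell).\]
So it is balanced for any $\kappa<1/\ell$, and we have $p^\ell D\to d$ and $m=\Theta(n^{1/\ell})$. Since the irregular relations change dimensions by at most $n^{o(1)}$, Theorem \ref{thm:rank} gives part (i) of Theorem \ref{thm:freiman}.

It also gives the upper bound in part (iii). Affine maps from $G$ to $\R$ are constant, so the real solutions of $\cH$ on $U$ have a restriction of dimension at most $n^{o(1)}$ to any rigid set. For the lower bound we need a dense result, which is a version of the linearity test of Blum, Luby and Rubinfeld \cite{BLR}.

\begin{lemma}\label{lem:blr}
Let $Z\subset G$ have size at least $0.97n$ and let $\psi:Z\to H$. Suppose that $\psi$ preserves all but $\eta n^\ell$ of the solutions of $z_1+\dots+z_s=z_{s+1}+\dots+z_k$ in $Z$. Then $\psi$ agrees with an affine map at all but $O_k(\eta)n$ points of $Z$.
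\end{lemma}

\begin{proof}
We may assume that $\eta$ is small. Fixing all variables except $z_1$, $z_2$ and $z_{s+1}$ by averaging, we find $b\in G$ and $h\in H$ such that $\psi(x)+\psi(y)=\psi(x+y+b)+h$ for all but $O(\eta)n^2$ pairs with $x,y,x+y+b\in Z$. Let $Z'=Z+b$. Define $f(x)=\psi(x-b)-h$ on $Z'$, and extend $f$ arbitrarily to $G$. Then $f(x)+f(y)=f(x+y)$ for all but $O(\eta)n^2$ pairs with $x,y,x+y\in Z'$, and hence for at least 90\% of all pairs.

Fix $x$. For at least 80\% of pairs $(y,y')$ we have $f(x+y)+f(y')=f(x+y+y')=f(x+y')+f(y)$. So $f(x+y)-f(y)$ takes a single value $\gamma(x)$ for at least 80\% of all $y$. Given $x$ and $x'$, some $y$ satisfies the three equations that give $\gamma(x)$, $\gamma(x')$ and $\gamma(x+x')$ as differences of $f(y)$, $f(x+y)$ and $f(x+x'+y)$. Thus $\gamma$ is a homomorphism. If $x\in Z'$ and $f(x)\neq\gamma(x)$, then for at least 74\% of all $y$ we have $y,x+y\in Z'$ and $f(x)+f(y)\neq f(x+y)$. So there are only $O(\eta)n$ such $x$.
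\end{proof}

Now let $d>d_k^*$, let $\epsilon$ be small, and suppose that the conclusion of Theorem \ref{thm:transfer} holds. Then $|Z|\geq0.97n$. Let $\phi$ violate at most $\delta|U|$ relations, and let $\psi$ be its dense model. All but $o(n^\ell)$ solutions of the equation in Lemma \ref{lem:blr} come from regular relations, so $\psi$ agrees with an affine map $\Lambda$ outside a set of size $O(\epsilon)n$. This set meets at most $O(\epsilon)n\Delta_2=O(\epsilon)D$ arms at any given point. So for each $y$ in part (ii) of Theorem \ref{thm:transfer}, there is an edge through $y$ whose equation is satisfied by $\phi(y)$ together with the values of $\Lambda$. Since $\Lambda$ satisfies the same equation, $\phi(y)=\Lambda(y)$.

Thus $\phi$ agrees with $\Lambda$ on at least $(\alpha_d-\epsilon)|U|$ points. In the case $\phi=\iota$, these points form a rigid set. Letting $\epsilon$ tend to 0 slowly completes the proof of part (iii).

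\section{Below the threshold, a random set is isomorphic to a set of integers}

Let $d<d_k^*$. We shall prove that with high probability $\Z^U/L$ is torsion-free. This implies part (ii) of Theorem \ref{thm:freiman}. Indeed, the inclusion of $U$ in $G$ factors through $\iota$, so $\iota$ is a Freiman isomorphism onto its image. And every finite subset of $\Z^r$ is Freiman isomorphic to a set of integers, by a sufficiently generic linear map.

For a prime $q$, let $\co_q(U)$ be the number of relations in $U$ minus their rank modulo $q$, and define $\co_0(U)$ similarly over $\Q$. These quantities are nondecreasing in $U$. The expected number of relations is $(d/k+o(1))pn$ and $\Phi_d(0)=1-d/k$, so part (i) of Theorem \ref{thm:freiman} gives
\begin{equation}\label{eq:corank}
\E\co_q(U)=o(m)\quad\text{for each fixed $q$, including $q=0$.}
\end{equation}
Say that $y\in U$ is \emph{implicated} if, for some prime $q$, it lies in the support of a member of a minimal set of relations in $U$ that is linearly dependent modulo $q$. Removing such a $y$ from $U$ decreases $\co_q$. Our first lemma rules out large dependencies for all primes at once.

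\begin{lemma}\label{lem:implicated}
The expected number of implicated elements is $o(m)$.
\end{lemma}

\begin{proof}
Let the elements of $G$ arrive at independent uniform times in $[0,1]$, and let $U_t$ be the set present at time $t$. Let $\Gamma(t)$ be the probability that 0 is implicated in $U_t\cup\{0\}$. This is nondecreasing in $t$, and we must show that $\Gamma(p)=o(1)$. Choose $p'=(1+\epsilon)p$ with $(1+\epsilon)^\ell d<d_k^*$. The expected number of arrivals up to time $p'$ that increase $\co_q$ for some prime $q$ is at least $\epsilon pn\,\Gamma(p)$, so it is enough to show that this number is $o(m)$.

Fix $\omega$. By \eqref{eq:corank}, on average only $o(m)$ arrivals increase $\co_0$, or $\co_q$ for some $q\leq\omega$. To count the rest, maintain a rational basis of the span of the relations by extending it with new relations at each arrival. Let $\bar L$ be the set of integer vectors in this span, and let $I$ be the index in $\bar L$ of the lattice generated by the basis. When the basis is extended by $v_1,\dots,v_r$, and $\bar L$ grows to $\bar L^+$, the index $I$ is multiplied by $[\bar L^+:\bar L+\langle v_1,\dots,v_r\rangle]$.

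If an arrival increases $\co_q$ but not $\co_0$, then the $v_i$ are all the new relations, and some combination of them, with coefficients not all divisible by $q$, lies in $\bar L+q\Z^G$. So $q$ divides this multiplier. By Hadamard's inequality, the final value of $I$ is at most $k^{|U_{p'}|}$. Hence at most $|U_{p'}|\log k/\log\omega$ arrivals are of this kind with $q>\omega$. As $\omega$ is arbitrary, the lemma follows.
\end{proof}

Choose a minimal set of relations that generates $L$. If it is linearly independent modulo every prime, then $\Z^U/L$ is torsion-free. Otherwise, let $\mathcal C$ be a minimal subset of it that is dependent modulo some prime. Suppose that $\mathcal C$ has $r$ members, whose supports cover $t$ points. These points are implicated, so by Lemma \ref{lem:implicated} we may assume that $t\leq\eta m$ for any fixed $\eta>0$.

By minimality, a dependency in $\mathcal C$ modulo any prime involves every member. So the absolute values of the entries at each of the $t$ points add up to at least 2, and therefore $t\leq sr$. Moreover, any $r-1$ members are independent modulo every prime, so they define a surjection from $G^t$ to $G^{r-1}$. A given pattern of coefficients can therefore be realized by at most $n^{t-r+1}$ tuples of points of $G$.

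There are at most $(3t)^k$ possible coefficient vectors on $t$ points. Using $n=\Theta(m^\ell)$, and writing $C$ for constants that depend only on $k$ and $d$, we find that the expected number of sets $\mathcal C$ on $t\leq\eta m$ points is at most
\[\sum_{r\geq t/s}\frac{(pn)^t}{t!}\binom{(3t)^k}{r}n^{1-r}\leq n\Bigl(\frac{Cm}{t}\Bigr)^t\sum_{r\geq t/s}\Bigl(\frac{Ct}{m}\Bigr)^{\ell r}\leq2n\Bigl(\frac{Ct}{m}\Bigr)^{t/2}.\]
In the last step we used that $\eta$ is small and $\ell/s\geq3/2$. The sum of this bound over $2k\leq t\leq\eta m$ is $o(1)$.

There are boundedly many patterns with $t<2k$. Suppose first that a pattern is dependent only modulo primes that are at most $k$. Then it is independent over $\Q$, and the torsion subgroup $T$ of its cokernel has bounded order and involves only these primes. It has at most $n^{t-r}|\mathrm{Hom}(T,G)|=n^{t-r+o(1)}$ realizations in $G$. The expected number in $U$ is at most $m^{t-\ell r+o(1)}$, which is $o(1)$ because $t\leq sr<\ell r$.

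Finally, suppose that the pattern is dependent modulo a prime $q>k$. No nonzero entry vanishes modulo $q$, so $r\geq2$ and each point lies in at least two supports. The expected number of realizations in $U$ is $O(m^{t-\ell(r-1)})$. This is $o(1)$ unless $\ell(r-1)\leq t\leq sr$, which leaves two cases.
\begin{itemize}
\item We have $r=2$ and $t\geq k-1\geq3$. The two relations have the same support. Each has at most one entry other than $\pm1$ there, and such an entry is $\pm2$. So at some point both have entry $\pm1$.
\item We have $r=3$, $s=2$ and $t=6$. Each point lies in exactly two supports, with entries $\pm1$, and any two supports meet.
\end{itemize}
In both cases the dependency modulo $q$ can be scaled so that all its coefficients are $\pm1$. The corresponding integer combination has entries of absolute value at most $4<q$, so it is zero. One member of $\mathcal C$ is then an integer combination of the others, contradicting the minimality of our generating set.

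Thus with high probability there is no such $\mathcal C$, and the proof of Theorem \ref{thm:freiman} is complete.

\section{Concluding remarks}

Some condition on the small torsion of $G$ is needed for the value of the constant in Theorem \ref{thm:freiman}. In $\F_2^r$, for instance, a set of four points that sum to zero is an additive quadruple in three ways. For maps into groups of exponent 2, however, these sets form a symmetric balanced system with $D\sim n^2/6$, where $n=2^r$. Theorems \ref{thm:rank} and \ref{thm:transfer} and Lemma \ref{lem:blr} then apply just as in Section \ref{sec:affine}. So for a random $U\subset\F_2^r$ of density $cn^{-2/3}$, the largest subset on which all Freiman homomorphisms to $\F_2$ are affine jumps from size $o(|U|)$ to more than $0.97|U|$ at $c=(6d_4^*)^{1/3}\approx2.86$.

Our estimates for the Freiman dimension have error $o(|U|)$, so they do not address the hitting-time question in \cite{CG}, which concerns the last few elements of the set. Nor do they say what happens inside the critical window. It would be interesting to know its width, and whether the group $G$ appears inside $\Z^U/L$ at the very step at which the large rigid set is created. One might also ask whether Theorems \ref{thm:rank} and \ref{thm:transfer} remain true for systems that are merely regular. Beyond regularity, we used symmetry only to know that every variable is equally likely to be forced, but that fact was the starting point for Lemma \ref{lem:equi}.

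\end{document}
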